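\documentclass[a4paper,11pt,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[sc]{mathpazo}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\sm}{\smallsetminus}
\newcommand{\bS}{\overline{\Sigma}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\bn}{\overline{\nabla}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Complete multigraphs in $\E(\kappa,\tau)$ are graphs]{A short proof that complete constant mean curvature multigraphs in $\E(\kappa,\tau)$ are graphs}
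\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Manzano and Rodr\'{\i}guez: a complete surface of constant mean curvature $H$ in $\E(\kappa,\tau)$ which is nowhere tangent to the vertical direction is a vertical graph. The proof also shows that the graph is entire if $4H^2+\kappa=0$, and that it is a horizontal slice of $\s^2\times\R$ if $4H^2+\kappa>0$. It needs no inductive continuation of graphs and no half-space theorem.
\end{abstract}

\maketitle

\section{Introduction}

The homogeneous $3$-manifolds $\E(\kappa,\tau)$, with $\kappa\neq4\tau^2$, are the products $\s^2(\kappa)\times\R$ and $\h^2(\kappa)\times\R$, the Heisenberg space $\Nil_3$, the space $\widetilde{\mathrm{SL}_2}(\R)$ and the Berger spheres, see~\cite{Daniel}. Each of them carries a unit Killing vector field $\xi$, called \emph{vertical}, whose orbits are the fibers of a Riemannian submersion $\pi:\E(\kappa,\tau)\to\M^2(\kappa)$ with bundle curvature $\tau$. The base $\M^2(\kappa)$ is the complete simply connected surface of curvature~$\kappa$.

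By an \emph{$H$-surface} we mean a connected immersed surface without boundary whose mean curvature is a constant $H$. An $H$-surface $\Sigma$ is a \emph{vertical $H$-multigraph} when it is transversal to $\xi$, that is, when $\pi:\Sigma\to\M^2(\kappa)$ is a local diffeomorphism. It is a \emph{vertical graph} when this map is also injective, and an \emph{entire} one when it is bijective. Complete multigraphs were understood in three stages, according to the sign of $4H^2+\kappa$:

\begin{itemize}
\item If $4H^2+\kappa=0$, they are entire graphs. This is due to Hauswirth, Rosenberg and Spruck~\cite{HRS} in $\h^2\times\R$ and to Daniel and Hauswirth~\cite{DH} in $\Nil_3$. Both proofs continue the graph along a curve over which it blows up, and then use the method of half-space theorems. The other spaces are reached through the Daniel correspondence~\cite{Daniel} and the work of Fern\'andez and Mira~\cite{FM}, see~\cite[Corollary~4.6.3]{DHM}.
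\item If $4H^2+\kappa>0$, only the slices of $\s^2(\kappa)\times\R$ occur. See Espinar and Rosenberg~\cite{ER} for $\h^2\times\R$, and Manzano, P\'erez and Rodr\'{\i}guez~\cite{MPR} for the general case.
\item If $4H^2+\kappa<0$, they are graphs, by Manzano and Rodr\'{\i}guez~\cite{MR}. Their proof starts from the continuation lemma of~\cite{HRS} and enlarges the domain of a local graph by induction. At each step they show that finitely many new blow-up curves appear, and a sweeping argument shows that these curves are disjoint.
\end{itemize}

Together these results form the main theorem of~\cite{MR}. We prove all of it without using any of them.

\begin{theorem}\label{thm}
Every complete vertical $H$-multigraph $\Sigma$ in $\E(\kappa,\tau)$ falls into one of these two cases:
\begin{enumerate}
\item[a)] $\kappa>0$, $\tau=H=0$, and $\Sigma$ is a slice $\s^2(\kappa)\times\{t_0\}$ of $\s^2(\kappa)\times\R$.
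\item[b)] $4H^2+\kappa\leq0$ and $\Sigma$ is a vertical graph, which is entire if $4H^2+\kappa=0$.
\end{enumerate}
\end{theorem}

The idea is to give $\Sigma$ the metric pulled back from $\M^2(\kappa)$. The unit normal turns out to be Lipschitz for this metric, and it follows that the metric completion of $\Sigma$ is a surface bounded by curves of geodesic curvature $\pm2H$. If $4H^2+\kappa<0$, we glue a half-plane to each of these curves. The result is a complete surface, so it covers $\h^2(\kappa)$, and hence $\pi$ is injective. If $4H^2+\kappa\geq0$, an integration by parts on a strip shows that there are no boundary curves. Apart from linear elliptic theory, the only analytic tool is the curvature estimate for stable $H$-surfaces, on which the continuation lemma of~\cite{HRS,MR} also rests.

Several ingredients have a history. The gradient bound~\eqref{eq:harnack} is the Harnack inequality that Schoen and Yau~\cite{SY} used for Jang's equation. Lemma~\ref{lem:boundary} takes the place of the continuation lemma, and the fact that the blow-up curves have curvature $\pm2H$ is well known (see~\cite[Section~2]{MR} and the references there). The gluing imitates the classical Nielsen extension of a hyperbolic surface with geodesic boundary. The integration by parts is a flux argument in the manner of Collin and Krust~\cite{CK}. Our contribution is to carry out the whole proof on the metric completion, where different blow-up curves are disjoint from the outset and can be treated all at once.

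\section{Preliminaries}

Throughout the paper, $\Sigma$ is a complete vertical $H$-multigraph in $\E(\kappa,\tau)$, with unit normal $N$, shape operator $A$ and angle function $\nu=\langle N,\xi\rangle$. Changing the signs of $N$ and $\xi$ if necessary, we assume that $H\geq0$ and $\nu>0$. We will use two standard facts:
\begin{itemize}
\item The function $\nu$ solves the Jacobi equation $\Delta_\Sigma\nu+(|A|^2+\Ric(N))\nu=0$, see~\cite{BCE}. A two-sided $H$-surface on which this equation has a positive solution is stable~\cite{FS}.
\item A complete two-sided stable $H$-surface, immersed in a complete $3$-manifold of bounded sectional curvature, has bounded second fundamental form~\cite[Corollary~1.1]{RST}.
\end{itemize}
Thus $|A|$ is bounded. As usual, this means that around each of its points $\Sigma$ is, in normal coordinates, a graph over a tangent disk of fixed radius with uniform $C^2$ bounds. The mean curvature equation then gives uniform bounds of every order on a smaller disk. In these charts the Jacobi equation is uniformly elliptic, with coefficients uniformly bounded in $C^1$. The Harnack inequality and the interior Schauder estimate~\cite[Theorems~8.20 and~6.2]{GT} therefore give a constant $C_0$ such that, in the induced metric,
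\begin{equation}\label{eq:harnack}
|\nabla^\Sigma\nu|\leq C_0\,\nu\quad\text{on }\Sigma.
\end{equation}

Let $g$ be the pullback to $\Sigma$ of the metric of $\M^2(\kappa)$. Then $\pi:(\Sigma,g)\to\M^2(\kappa)$ is a local isometry, and we use it to identify tangent planes. \emph{All lengths, distances and derivatives on $\Sigma$ will refer to $g$, unless we say otherwise.} The vector field $Z=-\df\pi(N)$ on $\Sigma$ satisfies $|Z|^2=1-\nu^2<1$. The vector tangent to $\Sigma$ that projects to $v$ has vertical component $\nu^{-1}\langle Z,v\rangle$, so the induced metric is
\begin{equation}\label{eq:metric}
\df s^2=g+\nu^{-2}\langle Z,\cdot\rangle^2\leq\nu^{-2}g.
\end{equation}

\begin{lemma}\label{lem:lip}
We have $\dv Z=2H$. Moreover, there is a constant $C>0$ such that
\[
|\nabla Z|\leq C,\qquad|\df\nu|\leq C,\qquad|\df\nu(v)|\leq C\nu|v|\quad\text{for all }v\perp Z.
\]
\end{lemma}

\begin{proof}
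The two bounds on $\df\nu$ follow from~\eqref{eq:harnack} and~\eqref{eq:metric}. For the rest, take a small piece of $\Sigma$, and extend $N$ and $\nu$ to a neighborhood in $\E(\kappa,\tau)$ by the flow of $\xi$. Let $\bn$ be the ambient connection, and let $\zeta$ be the function that vanishes on the piece and satisfies $\xi(\zeta)=1$. Then $\bn\zeta=N/\nu$. For $e$ tangent to $\Sigma$ we have $\bn_eN=-Ae$, and the symmetry of $\Hess\zeta$ gives
\[
\langle\bn_NN,e\rangle=\nu\Hess\zeta(N,e)=\nu\,e(1/\nu)=-e(\log\nu).
\]
Hence $|\bn N|^2=|A|^2+|\nabla^\Sigma\log\nu|^2$ is bounded. Since $\bn\xi$ is bounded too, so are the ambient derivatives of $\nu=\langle N,\xi\rangle$ and of $\nu\xi-N$. The latter field is the horizontal lift of $Z$, and $\pi$ is a Riemannian submersion with geodesic fibers. Therefore $\nabla Z$ is bounded, and $\dv Z$ equals the ambient divergence of $\nu\xi-N$, which is $2H$.
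\end{proof}

Let $\bS$ be the metric completion of $(\Sigma,g)$, and put $\p\Sigma=\bS\sm\Sigma$. The maps $\pi$, $\nu$ and $Z$ are Lipschitz, so they extend continuously to $\bS$ (here $Z$ takes values in $T\M^2(\kappa)$). Near a point of $\bS$ where $\nu>0$, the metric $g$ is comparable by~\eqref{eq:metric} to the complete metric $\df s^2$, so such a point belongs to $\Sigma$. That is,
\begin{equation}\label{eq:zero}
\p\Sigma=\{\nu=0\}=\{|Z|=1\}.
\end{equation}

\begin{lemma}\label{lem:boundary}
$\bS$ is a smooth surface with (possibly empty) boundary $\p\Sigma$, and $\pi:\bS\to\M^2(\kappa)$ is a local isometry. Along $\p\Sigma$, the field $Z$ is a unit normal and the curvature vector of $\p\Sigma$ is $-2HZ$.
\end{lemma}

\begin{proof}
Fix $a\in\p\Sigma$, and take normal coordinates $(x,y)$ at $\pi(a)$ with $Z(a)=\p_y$. Let $B\subset\bS$ be the ball of center $a$ and radius $3r$. If $r$ is small, then $(x,y)$ are local coordinates around every point of $B\cap\Sigma$, and $g$-lengths are between $0.9$ and $1.1$ times coordinate lengths. By Lemma~\ref{lem:lip}, we can also assume that on $B\cap\Sigma$ we have $\nu\leq\frac12$ and that $Z^\perp$ is spanned by a field
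\[
V=\p_x+m\,\p_y,\qquad\text{with }|m|\leq\tfrac1{10}\text{ and }\p_ym\text{ bounded}.
\]
Choose $p\in\Sigma$ at distance less than $r/10$ from $a$, and translate the coordinates so that $\pi(p)=(0,0)$.

\emph{A flow box.} Let $c:(y_-,y_+)\to\Sigma$ be the maximal lift through $p$ of the segment $y\mapsto(0,y)$, $|y|<r$. Let $x\mapsto\Phi(x,y)$ be the integral curve of $V$ with $\Phi(0,y)=c(y)$. For $|x|\leq r$ this curve is too short to leave $B$, and the last bound in Lemma~\ref{lem:lip} gives
\begin{equation}\label{eq:gronwall}
|\log\nu(\Phi(x,y))-\log\nu(c(y))|\leq2Cr.
\end{equation}
So the curve does not reach $\p\Sigma$, and it is defined for all $|x|\leq r$. Write $\pi\circ\Phi=(x,h(x,y))$. Then $h_x=m\circ\Phi$ and $h(0,y)=y$, whence $(h_y)_x=(\p_ym)\,h_y$ and $h_y(0,y)=1$. It follows that $h_y$ lies between two positive constants, so $\pi\circ\Phi$ is bi-Lipschitz. Consequently $\Phi$ extends continuously to the closed rectangle $Q=[-r,r]\times[y_-,y_+]$, with values in $\bS$, and $\pi$ maps $\Phi(Q)$ homeomorphically onto the closed region between the graphs of two functions $h(\cdot,y_-)<h(\cdot,y_+)$.

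\emph{The sides of the box.} Suppose that $y_+<r$. Then $\Phi(0,y_+)\in\p\Sigma$ by the maximality of $c$, and~\eqref{eq:gronwall} shows that $\nu(\Phi(x,y))\to0$ as $y\to y_+$, uniformly in $x$. So the whole side $\Phi(\cdot,y_+)$ lies in $\p\Sigma$. The curves $\Phi(\cdot,y)$ are orthogonal to the unit field $X=Z/|Z|$, so their curvature vector is $-(\dv X)X$, where
\[
\dv X=\frac{2H}{|Z|}+\frac{\nu\,\df\nu(Z)}{|Z|^3}=2H+O(\nu).
\]
Their projections therefore converge in $C^2$ to an arc orthogonal to $Z$ with curvature vector $-2HZ$. This arc is the graph of $h(\cdot,y_+)$, and it is smooth because its curvature is constant. The same holds at $y_-$ if $y_->-r$.

\emph{The box is a neighborhood of $a$.} A path in $\Sigma$ starting at $p$ can leave the open set $\Phi(\operatorname{int}Q)$ only through a side that is not contained in $\p\Sigma$. On such a side $|x|=r$ or $|y|=r$, so its projection is at coordinate distance at least $0.9\,r$ from the origin. A path of length less than $r/2$ cannot reach it. As $\Phi(Q)$ is compact and $\Sigma$ is dense in $\bS$, the ball of $\bS$ with center $p$ and radius $r/2$ is contained in $\Phi(Q)$. This ball contains $a$, and it meets $\p\Sigma$ only along the sides described in the previous paragraph. Hence $\pi$ is a boundary chart around $a$ with the required properties.
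\end{proof}

Since $\bS$ is complete, every component $\Gamma$ of $\p\Sigma$ has a unit speed parametrization $\gamma:\R\to\Gamma$, which is periodic if $\Gamma$ is compact. The normal $Z$ points either inwards along all of $\Gamma$ or outwards along all of $\Gamma$.

\section{The proof of Theorem~\ref{thm}}

We will deduce the theorem from the next statement.

\begin{proposition}\label{prop}
$(\Sigma,g)$ is an open subset of a complete connected surface $\hS$ without boundary, to which $\pi$ extends as a local isometry $\hS\to\M^2(\kappa)$. If $4H^2+\kappa\geq0$, one can take $\hS=\Sigma$.
\end{proposition}

Let us assume it for the moment. A local isometry defined on a complete manifold is a covering map, and $\M^2(\kappa)$ is simply connected, so $\hS\to\M^2(\kappa)$ is bijective. Thus $\Sigma$ is a vertical graph, and it is entire when $4H^2+\kappa\geq0$. It remains to identify the entire graphs with $4H^2+\kappa>0$, which is a classical computation:
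\begin{itemize}
\item Suppose that $\kappa\leq0$. Integrating $\dv Z=2H$ over a disk $D_R$ of radius $R$, we get $2H\operatorname{Area}(D_R)\leq\operatorname{Length}(\p D_R)$. Letting $R\to\infty$ gives $2H\leq\sqrt{-\kappa}$, a contradiction.
\item Suppose that $\kappa>0$, so that $\Sigma$ is a sphere. Integrating $\dv Z=2H$ gives $H=0$. The $1$-form $\langle\xi,\cdot\rangle$ restricts to a primitive of $\pm2\tau$ times the area form of $g$, so $\tau=0$ by Stokes' theorem. Hence $\Sigma\subset\s^2(\kappa)\times\R$ is the graph of a function $u$, with $Z=\nu\nabla u$. Finally, $\int\nu|\nabla u|^2=-\int u\dv Z=0$, so $u$ is constant.
\end{itemize}
This proves Theorem~\ref{thm}. We now turn to Proposition~\ref{prop}, beginning with its last assertion.

\begin{lemma}\label{lem:empty}
If $4H^2+\kappa\geq0$, then $\p\Sigma=\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $\p\Sigma\neq\emptyset$. If $Z$ points inwards along some component, let $\Gamma$ be such a component and put $\varepsilon=1$. Otherwise, let $\Gamma$ be any component and put $\varepsilon=-1$. In both cases $W=\varepsilon Z$ is the inner unit normal along $\Gamma$, and $\dv W=2\varepsilon H$.

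Let $t\mapsto F(s,t)$ be the geodesic leaving $\gamma(s)$ with velocity $W$. Wherever $F$ is defined, Lemma~\ref{lem:boundary} gives
\[
F^*g=\df t^2+f(t)^2\df s^2,\qquad f''+\kappa f=0,\quad f(0)=1,\quad f'(0)=2\varepsilon H.
\]
Setting $k=f'/f$, we have $\dv\p_t=k$ and $\Hess t=k\,(g-\df t^2)$. Also $k'=-(\kappa+k^2)$ and $k(0)=2\varepsilon H$. So $k$ is constant if $4H^2+\kappa=0$, and $k'(0)<0$ if $4H^2+\kappa>0$. We can therefore fix $\delta>0$ such that $C\delta\leq\frac12$ and
\begin{equation}\label{eq:k}
\tfrac12\leq f\leq2\quad\text{and}\quad k\leq2\varepsilon H\qquad\text{on }[0,\delta].
\end{equation}
Let $w(s)\in(0,\delta]$ be the largest number such that $F(s,t)\in\Sigma$ for $0<t<w(s)$. Since $|\nabla W|\leq C$, we have $\langle W,\p_t\rangle\geq\frac12$ for $0\leq t\leq w(s)$.

\emph{Step 1: $w$ is constant.} If $w(s)<\delta$, then $F(s,w(s))\in\p\Sigma$. At that point $W$ is normal to $\p\Sigma$ and $\langle W,\p_t\rangle>0$, so the geodesic arrives transversally and $W$ points outwards. By transversality, $w$ is continuous on $\R$ and smooth on the open set $\{w<\delta\}$. If this set is empty we are done, so let $I$ be one of its components. Then $\varepsilon=1$, for otherwise $Z=-W$ would point inwards at the arrival points, against our choice of $\varepsilon$.

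The curve $s\mapsto F(s,w(s))$, $s\in I$, runs along $\p\Sigma$, so its unit normal is $Z$ and its curvature vector is $-2HZ$. Put $b=\langle Z,\p_t\rangle\in[\frac12,1]$. The arc length $\sigma$ of the curve satisfies $\df\sigma/\df s=f/b\in[\frac12,4]$. Differentiating $t$ twice along the curve and using~\eqref{eq:k}, we get
\[
\frac{\df^2w}{\df\sigma^2}=k\,b^2-2Hb\leq2Hb\,(b-1)\leq0.
\]
So $w$ is a positive concave function of $\sigma$, and it tends to $\delta$ at any finite endpoint of $I$. If $I$ were a bounded interval or a half-line, this would force $w\geq\delta$ on $I$. Hence $I=\R$, and $w$, being positive and concave, is constant.

\emph{Step 2: integration by parts.} Pull everything back by $F$ to the strip $\R\times[0,w]$, and consider the Lipschitz field $Y=W-\p_t$. It vanishes for $t=0$. By~\eqref{eq:k} and $|W|\leq1$, it satisfies
\[
\dv Y=2\varepsilon H-k\geq0,\qquad\langle Y,\p_t\rangle=\langle W,\p_t\rangle-1\leq-\tfrac12|Y|^2.
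\]
Let $\eta(s)=\max\{1-|s|/n,0\}$. The field $(w-t)\eta^2Y$ has compact support and vanishes on both edges of the strip, so
\begin{align*}
0\leq\int(w-t)\eta^2\dv Y&=\int\eta^2\langle Y,\p_t\rangle-2\int(w-t)\eta\langle Y,\nabla\eta\rangle\\
&\leq-\frac12\int\eta^2|Y|^2+2w\int\eta\,|Y|\,|\nabla\eta|.
\end{align*}
The Cauchy--Schwarz inequality yields $\int\eta^2|Y|^2\leq16w^2\int|\nabla\eta|^2=O(1/n)$. Letting $n\to\infty$ we find that $W=\p_t$ on the strip. This is impossible, because $|W|<1$ on $\Sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
If $4H^2+\kappa\geq0$, then $(\Sigma,g)$ is complete by Lemma~\ref{lem:empty}. Assume that $4H^2+\kappa<0$. After rescaling, $\kappa=-1$ and $2H=\tanh d$ for some $d\geq0$.

Let $\Gamma$ be a component of $\p\Sigma$. By Lemma~\ref{lem:boundary}, $\pi\circ\gamma:\R\to\h^2$ has constant geodesic curvature $\tanh d$. So $\pi$ maps $\Gamma$ diffeomorphically onto a complete curve at constant distance $d$ from a geodesic. This curve divides $\h^2$ into two closed regions, which we call half-planes. Let $P_\Gamma$ be the one into which the outer normal of $\Gamma$ points. Attach to $\bS$ a separate copy of each $P_\Gamma$, identifying $\Gamma$ with $\p P_\Gamma$ by means of $\pi$. We obtain a connected surface $\hS$ without boundary. The map $\pi$ and the inclusions $P_\Gamma\subset\h^2$ fit together into a local isometry $\hS\to\h^2$.

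We must check that $\hS$ is complete. In Fermi coordinates around the geodesic, the metric of $\h^2$ is $\df t^2+\cosh^2(t)\,\df s^2$ and $\p P_\Gamma=\{t=d\}$. The map $(s,t)\mapsto(s,d)$ retracts $P_\Gamma$ onto its boundary, with Lipschitz constant $\cosh d$. These maps and the identity of $\bS$ define a retraction $\hS\to\bS$ which multiplies lengths by at most $\cosh d$. Now let $\alpha:[0,\ell)\to\hS$ be a unit speed geodesic with $\ell<\infty$. If $\alpha$ eventually stays in one $P_\Gamma$, then it has a limit there. If not, there are times $t_n\to\ell$ with $\alpha(t_n)\in\bS$. Applying the retraction to $\alpha$, we see that $\{\alpha(t_n)\}$ is a Cauchy sequence in $\bS$, so it converges. In both cases $\alpha$ extends beyond $\ell$, and $\hS$ is complete.
\end{proof}

\begin{remark}
Since $\hS\to\h^2$ is bijective, the proof also recovers the shape of the domain of the graph when $4H^2+\kappa<0$. It is the complement of a locally finite family of disjoint closed half-planes, bounded by complete curves of geodesic curvature $\pm2H$. In contrast with Step~1 above, such a curve need not have a collar of constant width in the domain, as the minimal graphs over ideal polygons in~\cite{CR} show. The gluing does not require one.
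\end{remark}

\end{document}
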